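\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\q}{/\!/}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of stratified Langlands duality in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ divide $n$. Niblo, Plymen and Wright proved that the extended quotient of a maximal torus of $\SL_n(\C)/C_k$ by the Weyl group is a disjoint union of products of a torus with a cyclic quotient singularity, and they determined every component. We give a short proof of their theorem. After one variable is adjoined, each piece of the extended quotient becomes a quotient by $\C^\times$, and the two sides of the formula are two slices for this action. The same slices give their theorem for $\SU_n(\C)/C_k$. The invariance of the homotopy type under Langlands duality follows by interchanging the entries of a pair of roots of unity.
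\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{NPW} Niblo, Plymen and Wright computed the extended quotient of a maximal torus by the Weyl group for each of the groups $\SL_n(\C)/C_k$ and $\SU_n(\C)/C_k$. They deduced that Langlands dual groups in this family have homotopy equivalent extended quotients, one conjugacy class at a time, refining their duality in $K$-theory \cite{NPWK}. The homotopy type for $k=n$ had been found earlier by Solleveld; see \cite{S}. Type $E_6$ was subsequently treated in \cite{NPWE}, and types $B$, $C$ and $D$ in \cite{MNPW}. Both papers refer to \cite{NPW} for type $A$, and we know of no other proof for general $k$. In this paper we give a much shorter one, which uses no result of \cite{NPW}.

We begin with the statements, which are due to Niblo, Plymen and Wright. Write $C_r$ for the group of $r$-th roots of unity in $\C$, and $|\omega|$ for the order of a root of unity $\omega$. Fix a divisor $k$ of $n$. Let $\bS$ and $T$ be the diagonal tori of $\SL_n(\C)$ and $\SU_n(\C)$, and put $\bS_k=\bS/C_k$ and $T_k=T/C_k$. The Weyl group $W=\fS_n$ acts by permuting the diagonal entries, and Langlands duality replaces $k$ by $n/k$.

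\begin{definition}\label{notation}
Given a partition $\mu$ of $n$, let $J$ be the set of its distinct parts and let $m_j$ be the multiplicity of $j\in J$, so that $\sum_j jm_j=n$. Put
\[
b=|J|,\quad c=\sum_{j\in J}m_j,\quad g=\gcd(j: j\in J),\quad m=\gcd(m_j:j\in J),
\]
and for $i\geq1$ put $p_i=|\{j\in J:m_j>i\}|$. For $\omega\in C_{\gcd(g,k)}$ put
\[
d=\gcd\Big(m,\frac{k}{|\omega|}\Big),\qquad x=\gcd\Big(\frac{g}{|\omega|},\frac nk\Big).
\]
The dependence of these integers on $\mu$ and $\omega$ is left implicit.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{NPW}}]\label{main}
There is an isomorphism of algebraic varieties
\[
\bS_k\q W\cong\coprod_\mu\ \coprod_{\omega\in C_{\gcd(g,k)}}(\C^\times)^{b-1}\times\A_{\mu,\omega}\times X_{\mu,\omega},
\]
in which the terms indexed by a partition $\mu$ of $n$ make up the sector of cycle type $\mu$. Here $X_{\mu,\omega}$ is a set of $x$ points and $\A_{\mu,\omega}=\A^{c-b}/C_d$, where $\eta\in C_d$ acts diagonally, multiplying $p_i$ of the coordinates by $\eta^i$ for each $i\geq1$. The irreducible components are the individual copies of $(\C^\times)^{b-1}\times\A_{\mu,\omega}$.
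\end{theorem}

\begin{corollary}\label{cor}
The sector of cycle type $\mu$ in $\bS_k\q W$ is homotopy equivalent to $(\C^\times)^{b-1}\times Y_\mu$, where
\[
Y_\mu=\{(\omega,\omega')\in C_k\times C_{n/k}\ :\ |\omega|\,|\omega'|\text{ divides }g\}.
\]
Hence $\bS_k\q W$ and $\bS_{n/k}\q W$ are homotopy equivalent, sector by sector. Moreover
\[
|Y_\mu|=\frac ga\sum_{s=0}^{a-1}\gcd(a,s),\qquad a=\gcd\Big(g,\frac ng,k,\frac nk\Big).
\]
\end{corollary}

This is \cite[Corollary 1.3]{NPW}, with $Y_\mu$ described so as to display the duality. Next we state the results for the compact groups.

\begin{theorem}[{\cite[Theorem 1.6]{NPW}}]\label{real}
There is a homeomorphism, respecting sectors,
\[
T_k\q W\cong\coprod_\mu\ \coprod_{\omega\in C_{\gcd(g,k)}}(E_{\mu,\omega}/C_d)\times X_{\mu,\omega},
\]
where $E_{\mu,\omega}$ is a bundle over $(S^1)^{b-1}$ whose fibre is the product of simplices $\Delta=\prod_{j\in J}\Delta^{m_j-1}$. The group $C_d$ acts fibrewise, and $E_{\mu,\omega}/C_d$ is a compact orbifold with boundary, fibred over $(S^1)^{b-1}$ with fibre $\Delta/C_d$.

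The factor $\Delta^{m_j-1}$ is the join of $m_j/d$ faces of dimension $d-1$, and a generator of $C_d$ permutes the vertices of each of these faces cyclically. The orientation of $\Delta$ is preserved exactly when $c$ is odd or $|c|_2<|d|_2$, where $|\cdot|_2$ is the $2$-adic norm.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.7]{NPW}}]\label{realcor}
The sector of cycle type $\mu$ in $T_k\q W$ is homotopy equivalent to $(S^1)^{b-1}\times Y_\mu$. Hence $T_k\q W$ and $T_{n/k}\q W$ are homotopy equivalent, sector by sector.
\end{corollary}

Our proof of Theorem \ref{main} opens as the original does, by using symmetric functions to factor out the centraliser. What remains is a hypersurface modulo a cyclic group, and most of \cite[\S5]{NPW} is devoted to this quotient. There one finds the stabiliser of a component, moves its action onto a single torus coordinate, establishes a divisibility among the exponents, and defines a map by extracting roots. One then checks that this map is well defined, invariant and injective, and finds its image. The compact case is given a separate argument.

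We replace all of this by one extra variable. It makes the equation of the hypersurface homogeneous and turns the cyclic group into $\C^\times$. The integer $d$ is then the greatest common divisor of the weights of the torus coordinates, and $x$ is the greatest common divisor of the exponents in the equation. A change of basis, chosen without any calculation, exhibits the product decomposition.

\begin{remark}
The tools are standard. Lemma \ref{slice} is the usual description of the affine charts of a weighted projective space \cite{D}. The extra variable comes from the familiar presentation of $\SL_n(\C)/C_k$ as the group of pairs $(A,z_0)$ with $\det A=z_0^{n/k}\neq0$, modulo the pairs $(tI,t^k)$. Henderson \cite{H} absorbs a cyclic action into an action of $\C^\times$ in studying the regular elements of $\bS$, and in \cite{MNPW} some sectors of other types are computed by enlarging both the space and the group. Lemma \ref{morton} is due to Morton \cite{M}, whose description is also used in \cite{NPW}.
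\end{remark}

\section{Examples}

One example from \cite[\S2]{NPW} shows the whole method. It is not needed for the proofs.

\begin{example}
Take $n=16$, $k=8$ and $\mu=2+2+2+2+4+4$, so that $\omega=\pm1$. In Section \ref{proofmain} the piece indexed by $\omega$ is identified with the quotient by $\C^\times$ of
\[
\{(z_0,z_2,z_4)\in(\C^\times)^3:\chi=1\}\times\A^4 .
\]
The weights on $\A^4$ are $1,2,3,1$. The table gives the other weights, the monomial $\chi$, and new coordinates $y_0,y_1,y_2$ on $(\C^\times)^3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\omega&\text{weights of }z_0,z_2,z_4&\chi&y_0&y_1&y_2\\\hline
1&8,4,2&z_0^{-2}z_2^2z_4^4&z_4&z_2z_4^{-2}&z_0^{-1}z_2z_4^2\\
-1&4,4,2&z_0^{-2}z_2z_4^2&z_4&z_0z_4^{-2}&z_0^{-2}z_2z_4^2
\end{array}
\]
In both rows $y_0$ has weight $2$, while $y_1$ and $y_2$ are invariant. We may therefore scale $y_0$ to $1$, after which only $C_2$ still acts. The equation reads $y_2^2=1$ in the first row and $y_2=1$ in the second. So the sector consists of three copies of $\C^\times\times\A^4/\langle(-1,1,-1,-1)\rangle$, in agreement with $Y_\mu=\{(1,1),(1,-1),(-1,1)\}$.
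\end{example}

\section{The extended quotient}\label{extended}

Our varieties are complex, affine and reduced, and may be reducible. If a finite group $\Gamma$ acts on a variety $U$, the orbit space $U/\Gamma$ is the variety with coordinate ring $\C[U]^\Gamma$. An invariant regular function on a closed $\Gamma$-stable subvariety $U'$ extends to an invariant regular function on $U$: take any extension and average it. Consequently $U'/\Gamma$ is the image of $U'$ in $U/\Gamma$, as a closed subvariety.

The \emph{extended quotient} \cite{BC} is
\[
U\q\Gamma=\{(\gamma,u)\in\Gamma\times U:\gamma u=u\}/\Gamma,
\]
where $\Gamma$ acts by conjugation on the first entry and as given on the second. Sorting the pairs by the conjugacy class of $\gamma$ gives
\[
U\q\Gamma=\coprod_\gamma U^\gamma/Z(\gamma),
\]
where $\gamma$ runs over representatives of the classes, $U^\gamma$ is the fixed set and $Z(\gamma)$ is the centraliser. The terms are called \emph{sectors}. The same definitions apply to topological spaces.

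\section{On cyclic quotients}

Let $\C^\times$ act algebraically on a variety $M$. A regular function $f$ has \emph{weight} $r$ if $f(t\cdot u)=t^rf(u)$ for all $t\in\C^\times$ and $u\in M$. Every regular function is uniquely a finite sum of functions of distinct weights.

\begin{lemma}\label{slice}
Let $f$ be a nowhere vanishing regular function on $M$ of weight $r\geq1$. Then $C_r$ acts on the slice $\{f=1\}$, and restriction identifies the ring of functions of weight $0$ on $M$ with the coordinate ring of $\{f=1\}/C_r$. In particular, up to isomorphism the variety $\{f=1\}/C_r$ does not depend on $f$ or $r$.
\end{lemma}

\begin{proof}
The slice is clearly $C_r$-stable. It meets every $\C^\times$-orbit, so restriction is injective on functions of weight $0$. A $C_r$-invariant function on the slice extends to a $C_r$-invariant function $\varphi$ on $M$. By invariance $\varphi=\sum_{i\in\Z}\varphi_i$, with $\varphi_i$ of weight $ir$. The function $\sum_i\varphi_if^{-i}$ has weight $0$ and agrees with $\varphi$ on the slice.
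\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection*{Step 1: symmetric functions}
This step follows \cite{NPW}. Let $w\in W$ have cycle type $\mu$. The preimage of $\bS_k^w$ in $\bS$ is the disjoint union, over $\omega\in C_k$, of the closed sets
\[
F_\omega=\{s\in\bS: ws=\omega s\}.
\]
Each is stable under the commuting actions of $Z(w)$ and $C_k$, so the sector of $w$ is the disjoint union of the varieties $F_\omega/(Z(w)\times C_k)$. Fix $\omega$ and put $e=|\omega|$.

Mark one position in each cycle of $w$, and let $a_{j,i}$ be the entry of $s$ at the marked position of the $i$-th cycle of length $j$. The condition $ws=\omega s$ says that the entries around this cycle are $a_{j,i},\omega a_{j,i},\dots,\omega^{j-1}a_{j,i}$ and that $\omega^j=1$. So $F_\omega$ is empty unless $e$ divides $g$, and we assume from now on that $\omega\in C_{\gcd(g,k)}$. Imposing $\det s=1$ gives
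\[
F_\omega=\Big\{(a_{j,i})\in(\C^\times)^c:\prod_{j,i}a_{j,i}^{\,j}=\epsilon\Big\},
\]
where $\epsilon=\prod_j\omega^{-m_jj(j-1)/2}$ is a root of unity whose value will not matter.

The group $Z(w)$ is generated by the cycles of $w$, each of which multiplies its own coordinate $a_{j,i}$ by $\omega$, and by the groups $\fS_{m_j}$ permuting $a_{j,1},\dots,a_{j,m_j}$. Let $\sigma_{j,l}$, for $1\leq l\leq m_j$, be the elementary symmetric functions of $a_{j,1}^e,\dots,a_{j,m_j}^e$. By the fundamental theorem on symmetric polynomials, these are coordinates on $(\C^\times)^c/Z(w)$, subject only to the condition that each $z_j:=\sigma_{j,m_j}$ is non-zero. Let $V=\A^{c-b}$ be the space of the other coordinates $\sigma_{j,l}$, $l<m_j$. Then $F_\omega/Z(w)$ is
\[
N=\Big\{((z_j),v)\in(\C^\times)^b\times V:\prod_{j\in J}z_j^{j/e}=\epsilon\Big\}.
\]
A scalar $\zeta\in C_k$ multiplies $\sigma_{j,l}$ by $t^l$, where $t=\zeta^e$ ranges over $C_{k/e}$. So the variety to be identified is $N/C_{k/e}$.

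\subsection*{Step 2: one more variable}
Adjoin a coordinate $z_0\in\C^\times$. Let $\C^\times$ act on $(\C^\times)^{b+1}\times V$ so that $z_0$ has weight $k/e$ and $\sigma_{j,l}$ has weight $l$; in particular $z_j$ has weight $m_j$. The monomial
\[
\chi=z_0^{-n/k}\prod_{j\in J}z_j^{j/e}
\]
has weight $-n/e+\sum_j jm_j/e=0$. Hence $\C^\times$ acts on
\[
M=\{\chi=\epsilon\}\subset(\C^\times)^{b+1}\times V.
\]
The slice $\{z_0=1\}$ of $M$ is $N$, with the action of $C_{k/e}$ found in Step 1.

\subsection*{Step 3: another slice}
The Laurent monomials in $z_0$ and the $z_j$ form a free abelian group $\Lambda$ of rank $b+1$. The weights of its generators have greatest common divisor $\gcd(k/e,m)=d$. So some monomial $y_0$ has weight $d$, and $\Lambda=\langle y_0\rangle\times\Lambda_0$, where $\Lambda_0$ consists of the monomials of weight $0$.

The exponents of $\chi$ have greatest common divisor $\gcd(n/k,g/e)=x$. So $\chi=y_b^x$ for a monomial $y_b$ which is not a proper power. This monomial has weight $0$, and therefore belongs to a basis $y_1,\dots,y_b$ of $\Lambda_0$.

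Now $y_0,\dots,y_b$ are coordinates on $(\C^\times)^{b+1}$, in which $M$ has the equation $y_b^x=\epsilon$. Let $X_{\mu,\omega}$ be the set of $x$-th roots of $\epsilon$. The slice $\{y_0=1\}$ of $M$ is
\[
(\C^\times)^{b-1}\times V\times X_{\mu,\omega},
\]
and $C_d$ acts on $V$ alone, because $y_1,\dots,y_b$ have weight $0$. Applying Lemma \ref{slice} to $z_0$ and to $y_0$ gives
\[
N/C_{k/e}\ \cong\ (\C^\times)^{b-1}\times(V/C_d)\times X_{\mu,\omega}.
\]
For each $i\geq1$ the space $V$ has one coordinate of weight $i$ for every $j$ with $m_j>i$, so $V/C_d=\A_{\mu,\omega}$. Finally $(\C^\times)^{b-1}\times\A_{\mu,\omega}$ is irreducible, being an image of $(\C^\times)^{b-1}\times V$. \qed

\section{Proof of Corollary \ref{cor}}\label{proofcor}

Scalar multiplication on $V$ commutes with $C_d$, so $\A_{\mu,\omega}$ is contractible. A pair $(\omega,\omega')$ lies in $Y_\mu$ if and only if $\omega\in C_{\gcd(g,k)}$ and $\omega'\in C_{g/|\omega|}\cap C_{n/k}=C_x$. Thus $Y_\mu$ is in bijection with $\coprod_\omega X_{\mu,\omega}$, which gives the homotopy type. Interchanging $\omega$ and $\omega'$ gives the duality.

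The closed formula is obtained as in \cite[\S6]{NPW}. Put $h=\gcd(g,k)$ and $h'=\gcd(g,n/k)$. Both are multiples of $a$, and $hh'=\gcd(g^2,gk,gn/k,n)=ga$. For $\omega=\exp(2\pi\ii s/h)$ we have $g/|\omega|=\gcd(g,sg/h)$. Since $g/h=h'/a$, it follows that
\[
x=\gcd(h',sg/h)=\frac{h'}{a}\gcd(a,s).
\]
As $s$ runs from $0$ to $h-1$ it meets each residue modulo $a$ exactly $h/a$ times, and $(h'/a)(h/a)=g/a$. Summing gives the formula. \qed

\section{Proof of Theorem \ref{real}}\label{proofreal}

Let $\Sigma_r=(S^1)^r/\fS_r$ be the space of unordered $r$-tuples of points of the circle. The circle acts on it by rotating all the points together. Let $\Pi\colon\Sigma_r\to S^1$ send a tuple to its product.

\begin{lemma}[Morton \cite{M}]\label{morton}
The fibre $\Pi^{-1}(1)$ is a simplex $\Delta^{r-1}$, on which $\exp(2\pi\ii/r)$ acts affinely by an $r$-cycle of the vertices. The map $\Pi$ is a fibre bundle with structure group $C_r$, and is locally trivialised by rotations.
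\end{lemma}

\begin{proof}
List the real numbers $\theta$ for which $\exp(2\pi\ii\theta)$ lies in a given tuple, with multiplicity, as a non-decreasing sequence $(\theta_i)_{i\in\Z}$. Then $\theta_{i+r}=\theta_i+1$. The list is unique up to a shift of the indices, and a shift by one changes $\theta_1+\dots+\theta_r$ by one. So a point of $\Pi^{-1}(1)$ has exactly one list for which this sum is zero. That list is determined by the gaps $\theta_{i+1}-\theta_i$, $1\leq i\leq r$, which may be any non-negative numbers with sum $1$. This gives a continuous bijection $\Delta^{r-1}\to\Pi^{-1}(1)$, which is a homeomorphism by compactness.

Rotation by $\exp(2\pi\ii/r)$ raises the sum by one, and the shift that restores it permutes the gaps cyclically. Finally $\Pi(t\cdot Q)=t^r\Pi(Q)$, so each local branch of the $r$-th root gives a local trivialisation $(z,Q)\mapsto z^{1/r}\cdot Q$. Two branches differ locally by an element of $C_r$.
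\end{proof}

We repeat Section \ref{proofmain} with all $|a_{j,i}|=1$, recording $a_{j,1}^e,\dots,a_{j,m_j}^e$ as a point of $\Sigma_{m_j}$. The space $(\C^\times)^{b+1}\times V$ is replaced by
\[
P=S^1\times\prod_{j\in J}\Sigma_{m_j},
\]
where $z_0$ is the first coordinate and $z_j$ is the map $\Pi$ on the factor $\Sigma_{m_j}$. By Lemma \ref{morton} these functions make $P$ a bundle over $(S^1)^{b+1}$ with fibre $\Delta$. The circle acts on $P$, with weight $k/e$ on $z_0$ and by rotation on the other factors, and it preserves the compact set $K=\{\chi=\epsilon\}\subset P$. By Step 1, the piece of $T_k\q W$ indexed by $\mu$ and $\omega$ is the quotient by $C_{k/e}$ of the slice $\{z_0=1\}$ of $K$.

If $f\colon K\to S^1$ is continuous of weight $r\geq1$, then each $S^1$-orbit meets $\{f=1\}$ in exactly one $C_r$-orbit. So $\{f=1\}/C_r\to K/S^1$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Taking $f=z_0$ and then $f=y_0$, we find that our piece is
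\[
\coprod_{\xi\in X_{\mu,\omega}}E_\xi/C_d,
\]
where $E_\xi$ is the restriction of the bundle $P$ to the $(b-1)$-torus $\{y_0=1,\ y_b=\xi\}$.

The group $C_d$ acts fibrewise on $P$, since $d$ divides $k/e$ and every $m_j$. Independent rotations of the $b+1$ factors of $P$ commute with $C_d$ and induce every translation of the base. So the bundles $E_\xi$ are equivariantly isomorphic, and we take $E_{\mu,\omega}$ to be any one of them. The local trivialisations are made from such rotations, so they too are equivariant, and $E_{\mu,\omega}/C_d$ is a bundle with fibre $\Delta/C_d$. It is a compact orbifold with boundary, because radial rescaling about the barycentre identifies $\Delta$ with a ball on which $C_d$ acts linearly.

By Lemma \ref{morton}, a generator of $C_d\subset C_{m_j}$ permutes the vertices of $\Delta^{m_j-1}$ in $m_j/d$ cycles of length $d$. The faces spanned by these cycles give the join decomposition. The effect of the generator on the orientation of $\Delta$ is the product of the signs of all the cycles, namely
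\[
(-1)^{(d-1)c/d}=(-1)^{c-c/d}.
\]
If $c$ is odd then so is $c/d$, and the sign is positive. If $c$ is even, the sign is positive exactly when $c/d$ is even, that is, when $|c|_2<|d|_2$. \qed

\section{Proof of Corollary \ref{realcor}}

The structure group $\prod_jC_{m_j}$ and its subgroup $C_d$ act affinely on $\Delta$ and fix its barycentre. Contracting each fibre linearly to its barycentre therefore deforms $E_{\mu,\omega}/C_d$ onto a copy of $(S^1)^{b-1}$. The components are indexed by $Y_\mu$, as shown in Section \ref{proofcor}, and the duality follows as it did there. \qed

\end{document}
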